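\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmI}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\co}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Qtr}{\Q^{\mathrm{tr}}}
\newcommand{\capa}{\operatorname{cap}}

\title[Binary forms decide universality]{Binary forms decide universality over totally real fields defined by local conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which totally real fields defined by local conditions at finitely many primes admit a universal quadratic form, find the minimal rank up to an error of one, and decide when the form can be classical. For example, the maximal totally real field unramified at $5$ has a universal binary form, but no classical universal form of any rank. The main tool is a gap principle valid over all totally real fields: the vectors of a lattice whose values have normalized norm at most $1.28$ lie in a number of planes that is bounded in terms of the rank.

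\medskip\noindent\textsc{Significance statement.}
A quadratic form is universal if it takes every totally positive integer as a value. Such forms are known to be rare over fields of infinite degree, but the known obstructions do not tell us when one exists. We give a necessary and sufficient condition for a large class of these fields. It uncovers a new source of universality, in which a single form in two variables covers infinitely many square classes.
\end{abstract}

\maketitle

\section{Introduction}

Lagrange's theorem gives a form in four variables that represents all positive integers, and every totally real number field has a form with the analogous property \cite{HKK}. To fix terminology, let $K$ be a subfield of the field $\Qtr$ of totally real algebraic numbers, $\co_K$ its ring of integers, and $\co_K^+$ the set of totally positive elements of $\co_K$. A positive definite quadratic form or lattice over $\co_K$ is \emph{universal} if it represents all of $\co_K^+$, and \emph{classical} if its cross-terms are divisible by $2$. We write $m(K)$ for the least rank of a universal lattice, with $m(K)=\infty$ if there is none.

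For number fields, $m(K)$ is unbounded in every degree greater than one \cite{BK,Yat}, and Kitaoka's conjecture on ternary forms was recently proved \cite{KKOY}. Much less is known in infinite degree. Daans--Kala--Man \cite{DKM} found that the Northcott property of $\co_K$ then forces $m(K)=\infty$. Daans--Kala--Man--Widmer--Yatsyna \cite{DKMWY} proved that a lattice of rank $n\ge2$ represents at most $2n-2$ of the
\[
u(K)=|\co_K^{\times,+}/\co_K^{\times2}|
\]
square classes of totally positive units. They deduced that the fields with $m(K)<\infty$ form a meager set.

This leaves the question of \emph{which fields do have a universal form.} To our knowledge, the known examples of infinite degree have finitely many square classes of totally positive elements, and each class is covered by its own variable; the basic one is $X^2$ over $\Qtr$.

We answer the question for all fields cut out by conditions at finitely many primes. Let $S$ be a finite set of prime numbers. We call $K\subset\Qtr$ \emph{$S$-closed} if, for every number field $F\subset K$, it contains each totally real finite extension of $F$ in which all primes over $S$ split completely. Examples are the maximal totally real fields that are unramified, tamely ramified, or totally split at $S$, as well as non-Galois fields such as $\Qtr\cap\Q_p$.

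\begin{thmI}[see Theorem \ref{thm:main}]\label{TI:main}
Let $K$ be $S$-closed. Then $K$ admits a universal quadratic form if and only if $u(K)$ is finite, and in that case
\[
u(K)\le m(K)\le u(K)+1.
\]
A classical universal lattice exists if and only if, in addition, every totally positive element of $K$ is a unit times a square.
\end{thmI}

If $K/\Q$ is also Galois, then $m(K)$ is $1$, $2$ or $\infty$ (Corollary \ref{cor:galois}). For instance, the maximal totally real field unramified at $5$ has infinitely many square classes of totally positive elements and no classical universal lattice. Yet
\[
X^2+\sqrt3\,XY+Y^2
\]
is universal over it. Thus, in contrast with number fields, the very existence of a universal form depends on whether non-classical forms are allowed.

The existence part of Theorem \ref{TI:main} rests on Rumely's Fekete--Szeg\H o theorem with splitting conditions \cite{Rum02}. With it we show that, when $u(K)$ is finite, one binary form of unit discriminant represents all totally positive non-units. Conversely, unless every totally positive element is a unit times a square, every universal lattice contains a binary lattice of unit discriminant. This comes from a result about arbitrary totally real fields, number fields included. For $\alpha$ in a number field $F$, put $\cN(\alpha)=|N_{F/\Q}(\alpha)|^{1/[F:\Q]}$, which does not depend on $F$.

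\begin{thmI}[see Theorem \ref{thm:gap}]\label{TI:gap}
For $n\ge2$ and $c<e^{1/4}=1.284\ldots$ there is a constant $C(n,c)$ with the following property. In every positive definite lattice $(L,Q)$ of rank $n$ over a totally real field, the vectors $x$ with $\cN(Q(x))\le c$ lie in at most $C(n,c)$ planes.
\end{thmI}

This carries the study of units in \cite{DKMWY}, which is the case $c=1$, over to elements whose norm is exponentially large in the degree. For units themselves, we lower the bound $2n-2$ to $n$ in Proposition \ref{prp:units}, which answers \cite[Question 3.4]{DKMWY}.

Our universal binary forms produce numbers of very small Weil height in a quadratic extension of $K$. Lower bounds for heights should therefore obstruct universality, and we illustrate this in finite degree.

\begin{thmI}[see Theorem \ref{thm:tower}]\label{TI:tower}
Let $K_0\subset K_1\subset\cdots$ be an infinite Hilbert class field tower of totally real number fields. Assume that the non-zero heights of the numbers of degree at most $2$ over $\bigcup_jK_j$ are bounded away from $0$. Then $m(K_j)\to\infty$.
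\end{thmI}

Jha--Thangadurai \cite[Theorem A]{JT} deduce this assumption, for every such tower, from the spectral height theorem announced by OpenAI. We have not verified that theorem, so we keep the assumption explicit. All our other results are unconditional. We do not obtain a criterion for arbitrary totally real fields, nor do we prove that $m(K)$ tends to infinity with the degree for all number fields.

Section \ref{sec:units} fixes notation and treats units, and Section \ref{sec:gap} proves Theorem \ref{TI:gap}. Section \ref{sec:closed} develops the arithmetic of $S$-closed fields, which leads to Theorem \ref{TI:main} in Section \ref{sec:main}. Section \ref{sec:examples} contains examples, with an elementary proof for the binary form displayed above. Class field towers are the subject of Section \ref{sec:tower}.

\section{Quadratic lattices and totally positive units}\label{sec:units}

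Throughout, $K\subset\Qtr$, and $\alpha\succ\beta$ means that $\alpha-\beta$ is totally positive. A \emph{lattice} over $K$ is a finitely generated torsion-free $\co_K$-module $L$ with a quadratic map $Q\colon L\to\co_K$ such that $Q(x)\succ0$ for $x\ne0$. Quadratic forms correspond to free lattices. We use the bilinear form
\[
b(x,y)=Q(x+y)-Q(x)-Q(y)\in\co_K,
\]
so that $L$ is classical if $b(L,L)\subset2\co_K$.

A \emph{plane} is a two-dimensional subspace of $L\otimes K$. For any subspace $W$, the module $L/(L\cap W)$ is projective, since $\co_K$ is a Pr\"ufer domain. Hence $L\cap W$ is finitely generated, and so it is a lattice. The \emph{discriminant} of a binary lattice $P$ is the ideal generated by all $\det(b(x_i,y_j))_{i,j\le2}$ with $x_i,y_j\in P$. It is finitely generated, and it lies in $4\co_K$ if $P$ is classical.

A finitely generated ideal of $\co_K$ comes from a number field. Taking norms there, we see that
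\begin{equation}\label{eq:ideal}
\begin{gathered}
\text{a finitely generated ideal that contains non-zero elements $\alpha$}\\
\text{with $\cN(\alpha)$ arbitrarily close to $1$ is equal to $\co_K$.}
\end{gathered}
\end{equation}

Vectors that represent units give integral reflections. This link with root systems is classical, see e.g.\ \cite{Mim}, and it yields the optimal bound.

\begin{prp}\label{prp:units}
A lattice of rank $n$ over $K$ represents at most $n$ classes of $\co_K^{\times,+}/\co_K^{\times2}$. In particular, $m(K)\ge u(K)$.
\end{prp}

\begin{proof}
Let $x_1,\dots,x_r$ represent units from distinct classes, and let $F\subset K$ be a number field containing all $b(x_i,x_j)$. Then $\Lambda=\sum\co_Fx_i$ is a lattice over $F$. Its rank is that of the matrix $(b(x_i,x_j))$, hence at most $n$. The reflections
\[
s_i(y)=y-Q(x_i)^{-1}b(y,x_i)\,x_i
\]
lie in the finite group of isometries of $\Lambda$. Through a real embedding of $F$, they generate a finite real reflection group $G$ of rank at most $n$.

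Each reflection in $G$ is conjugate to one of at most $n$ simple reflections \cite[\S\S1.5, 1.14]{Hum}. If $s_j=gs_ig^{-1}$ with $g\in G$, then $gx_i\in Fx_j$, so $Q(x_i)/Q(x_j)$ is a square and $i=j$. Thus $r\le n$.
\end{proof}

\section{Vectors of small norm}\label{sec:gap}

We follow Fekete's idea of comparing the integrality of a determinant with its average size at the infinite places. The outcome is akin to lower bounds for the heights of Zariski dense sets, as in \cite{Zha}. A family of vectors in a $k$-dimensional space is in \emph{general position} if any $k$ or fewer of them are linearly independent. With $\psi=\Gamma'/\Gamma$, put
\[
a_k=(k-1)\bigl(\psi(\tfrac k2)-\psi(\tfrac{k-1}2)\bigr),\qquad A_1=0,\qquad A_k=a_2+\dots+a_k.
\]

\begin{lem}\label{lem:mean}
Let $e_1,\dots,e_M\in\R^k$ be unit vectors in general position. The mean of $\log\det(\langle e_i,e_j\rangle)_{i,j\in I}$ over all $k$-element sets $I$ is at most $-A_k+o(1)$ as $M\to\infty$. The error term depends only on $k$ and $M$.
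\end{lem}

\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. Let $e$ be uniformly distributed on the unit sphere and put $T=\langle e,e_1\rangle$. Then $1-T^2$ has the beta distribution with parameters $\frac{k-1}2$ and $\frac12$, whence
\[
\sum_{l\ge1}\frac{\mathbb E\,T^{2l}}l=-\mathbb E\log(1-T^2)=\frac{a_k}{k-1}.
\]
Expanding the squared length of $M^{-1}\sum_ie_i^{\otimes2l}-\mathbb E\,e^{\otimes2l}$ gives Sidel'nikov's inequality \cite{Sid}
\[
M^{-2}\sum_{i,j}\langle e_i,e_j\rangle^{2l}\ge\mathbb E\,T^{2l}.
\]
So the mean of $\langle e_i,e_j\rangle^{2l}$ over $i\ne j$ is at least $\mathbb E\,T^{2l}-1/M$. As $\log(1-t^2)\le-\sum_{l\le M}t^{2l}/l$, the mean of $\log(1-\langle e_i,e_j\rangle^2)$ over $i\ne j$ is at most $-a_k/(k-1)+o(1)$.

Now fix $h$, and for $i\ne h$ let $e_i'$ be the normalized projection of $e_i$ to $e_h^\perp$. These $M-1$ vectors are in general position in $e_h^\perp$. For $I=\{h\}\sqcup J$ we have
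\[
\det(\langle e_i,e_j\rangle)_{i,j\in I}=\det(\langle e'_i,e'_j\rangle)_{i,j\in J}\cdot\prod_{i\in J}\bigl(1-\langle e_h,e_i\rangle^2\bigr).
\]
We take logarithms and average over $h$ and $J$. By induction, the result is at most $-A_{k-1}-a_k+o(1)$.
\end{proof}

\begin{lem}\label{lem:det}
Let $x_1,\dots,x_M$ be vectors of a lattice over $K$ that are in general position in a $k$-dimensional subspace $W$ and satisfy $\cN(Q(x_i))\le c$. If $M\ge k$, there is a $k$-element set $I$ such that $D_I=\det(b(x_i,x_j))_{i,j\in I}$ satisfies
\[
0<\cN(D_I)\le(2c)^ke^{-A_k+o(1)},
\]
with the error term of Lemma \ref{lem:mean}.
\end{lem}

\begin{proof}
Let $F\subset K$ be a number field containing all $b(x_i,x_j)$. Each embedding $\sigma\colon F\to\R$ extends to $K$, and then $Q$ makes $W\otimes_\sigma\R$ a Euclidean space. If $e_i$ is the normalized image of $x_i$, then
\[
\sigma(D_I)=2^k\det(\langle e_i,e_j\rangle)_{i,j\in I}\prod_{i\in I}\sigma(Q(x_i)).
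\]
Average the logarithm over $I$ and $\sigma$, and apply Lemma \ref{lem:mean}.
\end{proof}

\begin{thm}\label{thm:gap}
Let $n\ge2$ and $c<e^{1/4}$. For every totally real field $K$ and every lattice $L$ of rank $n$ over $K$, the set $\{x\in L\mid\cN(Q(x))\le c\}$ is covered by a number of planes that is bounded in terms of $n$ and $c$ only.
\end{thm}

\begin{proof}
We may assume $c\ge1$. Call the non-zero vectors of this set \emph{small}. The values of $\psi$ at integers and half-integers give
\[
A_2=2\log2,\qquad A_3=4-2\log2,\qquad A_4=1+4\log2.
\]
By concavity, $\psi(t+\frac12)-\psi(t)\ge\frac12(\psi(t+1)-\psi(t))=\frac1{2t}$, so $a_k\ge1$. Since $1-\log2>\frac14$, it follows that $A_k\ge k\log2+k/4$ for $k\ge4$. Hence
\[
(2c)^ke^{-A_k}<1\quad(k\ge4),\qquad (2c)^3e^{-A_3}=32c^3e^{-4}<2.
\]
On the other hand, $D_I$ is a non-zero algebraic integer. For $k=3$ it is divisible by $2$, being the determinant of a symmetric $3\times3$ matrix with even diagonal. Lemma \ref{lem:det} therefore gives, for each $k\ge3$, a bound $M(k,c)$ for the number of small vectors in general position in a $k$-dimensional subspace $W$.

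Choose a maximal family of this kind in $W$. Every small vector of $W$ lies in the span of at most $k-1$ of its members. So the small vectors of $W$ are covered by at most $2^{M(k,c)}$ proper subspaces. We start with $W=L\otimes K$ and repeat this until all subspaces have dimension at most $2$.
\end{proof}

In dimension $2$ the estimate is exactly borderline, which has the following consequence.

\begin{cor}\label{cor:plane}
Suppose that a lattice $L$ contains pairwise non-proportional vectors $x_1,x_2,\dots$ with $\cN(Q(x_j))\to1$. Then $L$ contains a binary sublattice of discriminant $\co_K$. In particular, $L$ is not classical.
\end{cor}

\begin{proof}
By Theorem \ref{thm:gap}, infinitely many $x_j$ lie in one plane $W$. For $k=2$ the bound in Lemma \ref{lem:det} is $c^2e^{o(1)}$, and we may take any $c>1$ and any $M$. So \eqref{eq:ideal} applies to the discriminant of $L\cap W$.
\end{proof}

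\section{Fields defined by local conditions}\label{sec:closed}

In this section $K$ is $S$-closed, and $F,F'$ denote number fields contained in $K$. The \emph{weight} of a prime $\fp\mid p$ of $F$ is $n_\fp=[F_\fp:\Q_p]/[F:\Q]$. The weights of the primes above $\fp$ in a finite extension add up to $n_\fp$. Since $K$ contains infinitely many real quadratic fields in which $S$ splits,
\begin{equation}\label{eq:weight}
\text{by enlarging $F$, we can make all weights over $S$ arbitrarily small.}
\end{equation}

We will also use K\H onig's lemma as follows. Write $K$ as the union of a chain of number fields. If each of them has a prime over $S$ with some property that is inherited by the primes below it, then $K$ has a place whose primes along the chain all have this property. For a finite place $v$ of $K$, we let $K_v$ be the union of the completions at $v$ of the number fields in $K$.

\begin{lem}\label{lem:squares}
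Let $a\in F$ be totally positive.
\begin{enumerate}
\item[(i)] If $a$ is a square in $F_\fp$ for all $\fp$ over $S$, then $a\in K^{\times2}$.
\item[(ii)] If $a$ has even valuation at all $\fp$ over $S$, then $a\in\co_K^{\times,+}K^{\times2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the definition, applied to $F(\sqrt a)$.

For (ii), we multiply by a square so that $a\ne1$ and $a$ is a unit at all primes over $S$. Choose $t\in\co_F$ very close to $a+a^{-1}$ at these primes. Adding a large and highly divisible rational integer, we get $t\succ2$. A root $\varepsilon$ of $X^2-tX+1$ is then a totally positive unit. At each prime over $S$, this polynomial splits, with roots close to $a$ and $a^{-1}$. Hence $\varepsilon\in K$, and (i) applies to $\varepsilon a\in F(\varepsilon)$.
\end{proof}

The next lemma is of a type familiar from the work of Rumely \cite{Rum13}. We give a direct proof.

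\begin{lem}\label{lem:principal}
For every non-zero ideal $\fa$ of $\co_F$, the ideal $\fa\co_K$ has a totally positive generator.
\end{lem}

\begin{proof}
Choose $n\ge2$ with $\fa^n=a_n\co_F$ and $a_n\succ0$. For each $\fp$ over $S$, write $a_n$ as a product of $n$ distinct generators of $\fa\co_{F_\fp}$. For $0<i<n$, choose $a_i\in\fa^i$ close to the $i$-th elementary symmetric function of these generators, at every $\fp$ over $S$. With $a_0=1$, the polynomial
\[
f(X)=\sum_{i=0}^n(-1)^ia_iX^{n-i}
\]
then splits over each of these $F_\fp$.

By adding multiples of a fixed rational integer to $a_1,\dots,a_{n-1}$, we may also arrange that all conjugates of $a_i$ are $R^{i(n-i)}+O(1)$, where $R\to\infty$. At $X=R^{n-2j}$, with $0\le j\le n$, the $i$-th term of $f$ has order of magnitude $R^{(n-j)^2-(i-j)^2}$. For large $R$, every conjugate of $f$ thus has sign $(-1)^j$ at this point, and so it has $n$ positive roots.

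Consequently a root $\alpha$ of $f$ is totally positive and lies in $K$. If $g$ generates $\fa$ locally at some prime, then $\alpha/g$ is a root of a monic, locally integral polynomial whose constant term is a local unit. Hence $\alpha\co_K=\fa\co_K$.
\end{proof}

Call a place $v$ of $K$ over $S$ \emph{exceptional} if some unit of $K_v$ is not a square in $K_v$. A place over $S$ with finite residue field is exceptional, because the unramified quadratic extension of a local field is generated by the square root of a unit.

\begin{lem}\label{lem:exceptional}
If $K$ has at least $r$ exceptional places, then $u(K)\ge2^r$. If it has none, then $u(K)=1$.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_r$ be exceptional, with non-square units $\eta_i\in K_{v_i}$. Choose $F$ in which these places lie over distinct primes $\fp_i$, and such that $\eta_i\in F_{\fp_i}$. Take totally positive $a_i\in F$ close to $\eta_i$ at $\fp_i$ and close to $1$ at the other primes over $S$. No non-empty product of distinct $a_i$ is a square in $K$, so $u(K)\ge2^r$ by Lemma \ref{lem:squares}(ii).

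Suppose that there is no exceptional place. By K\H onig's lemma, a given totally positive unit is a square at all primes over $S$ of some $F$, and Lemma \ref{lem:squares}(i) applies.
\end{proof}

\begin{lem}\label{lem:residue}
Suppose that $u(K)<\infty$, and let $B,\delta>0$. Every $F$ is contained in some $F'$ whose primes over $S$ of norm at most $B$ have total weight less than $\delta$.
\end{lem}

\begin{proof}
There are finitely many exceptional places. By \eqref{eq:weight}, we may assume that the primes of $F$ below them have total weight less than $\delta$. Every place of $K$ above one of the remaining primes of $F$ over $S$ has infinite residue field. By K\H onig's lemma, there is $F'\supset F$ in which all primes above these remaining ones have norm greater than $B$.
\end{proof}

\section{Universal forms}\label{sec:main}

For a prime $\fp$ of norm $q$, we normalize the absolute value so that a uniformizer has size $1/q$. The \emph{capacity} of a compact set $E\subset F_\fp$ is given by
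\[
-\log\capa(E)=\inf_\mu\iint-\log|x-y|\,d\mu(x)\,d\mu(y),
\]
where $\mu$ runs over the probability measures on $E$. For Haar measure on a coset of $\fp^r\co_{F_\fp}$, the integral equals $(r+\frac1{q-1})\log q$. We need the following case of Rumely's theorem.

\begin{thm}[{\cite[Theorem 2.1]{Rum02}, see also \cite{Rum13}}]\label{thm:rumely}
Let $F$ be a totally real number field. For each $\sigma\colon F\to\R$, let $I_\sigma$ be a closed interval of length $\ell_\sigma>0$. For each prime $\fp$ over $S$, let $E_\fp\subset\co_{F_\fp}$ be non-empty, compact and open. Suppose that
\[
\prod_\sigma\frac{\ell_\sigma}4\cdot\prod_\fp\capa(E_\fp)>1.
\]
Then there is an algebraic integer whose minimal polynomial over $F$ has all its roots in $I_\sigma$ under each $\sigma$, and all its roots in $E_\fp$ at each $\fp$ over $S$.
\end{thm}

We now define the binary form. Let $P=\prod_{p\in S}p$ and $M=8P$. Let $\theta$ be a root of $X^2-\tau X+1$, where $\tau=M^2(M-1)-2$. This is a totally positive unit. We have
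\[
\tau^2-4=4M^2\cdot(M-1)\bigl(\tfrac14M^2(M-1)-1\bigr),
\]
and the product of the last two factors is $1$ modulo $M$. So $S$ splits in $\Q(\theta)$, and $\theta$ lies in every $S$-closed field. Moreover, $(\theta+1)^2=M^2(M-1)\theta$ shows that $-\theta\equiv1\pmod M$. Thus $-\theta$ is a square at all primes over $S$, and
\[
H(X,Y)=X^2+XY+\frac{1+\theta}4Y^2
\]
is an integral positive definite form whose discriminant is generated by the unit $\theta$.

\begin{prp}\label{prp:binary}
If $K$ is $S$-closed and $u(K)<\infty$, then $H$ represents every non-unit $\alpha\in\co_K^+$.
\end{prp}

\begin{proof}
Since $\cN(\alpha)>1$, we can fix $B\ge4$ and $\delta>0$ with
\begin{equation}\label{eq:room}
\Bigl(\frac4{B-3}+10\delta\Bigr)\log P<\frac12\log\cN(\alpha).
\end{equation}
By Lemma \ref{lem:residue}, there is a number field $F\subset K$ containing $\alpha$ and $\theta$ whose primes over $S$ of norm at most $B$ have total weight less than $\delta$. Put $d=[F:\Q]$. For each prime $\fp\mid p$ of $F$ with $p\in S$, we construct a compact open set $E_\fp\subset\co_{F_\fp}$ such that
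\begin{equation}\label{eq:split}
t^2-4\alpha\in F_\fp^{\times2}\quad\text{for all }t\in E_\fp.
\end{equation}
Let $q$ be the norm of $\fp$.

Suppose that $q>B$. Let $E_\fp$ be the union of the residue classes $\lambda+\alpha/\lambda$ modulo $\fp$, where $\lambda\not\equiv0$ and $\lambda^2\not\equiv\alpha$. There are $h\ge(q-3)/2$ of them. For $t\in E_\fp$, the polynomial $X^2-tX+\alpha$ has two distinct roots modulo $\fp$, so Hensel's lemma gives \eqref{eq:split}. Using Haar measure on $E_\fp$, we find
\[
-\log\capa(E_\fp)\le\frac{2\log q}h\le\frac4{B-3}\,d\,n_\fp\log p.
\]

Suppose that $q\le B$. As $(1+p)^2-1$ divides $p^3$ in $\mathbb Z_p$, one of $\lambda=1$ and $\lambda=1+p$ has the property that $\lambda^2-\alpha$ divides $p^3$ in $\co_{F_\fp}$. Put $E_\fp=\lambda+\alpha/\lambda+p^9\co_{F_\fp}$. For $t\in E_\fp$ we have
\[
t^2-4\alpha\in(\lambda-\alpha/\lambda)^2(1+p^3\co_{F_\fp}),
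\]
which gives \eqref{eq:split}, also when $p=2$. In this case $-\log\capa(E_\fp)\le10\,d\,n_\fp\log p$.

Finally, let $I_\sigma=[-2\sqrt{\sigma\alpha},2\sqrt{\sigma\alpha}]$, so that $\prod_\sigma(\ell_\sigma/4)=\cN(\alpha)^{d/2}$. By \eqref{eq:room}, Theorem \ref{thm:rumely} applies and yields an algebraic integer $t$. The field $F(t)$ is totally real, and the primes of $F$ over $S$ split completely in it. Hence $t\in\co_K$.

The element $(4\alpha-t^2)/\theta$ is non-zero by \eqref{eq:split} if $S\neq\emptyset$. If it is non-zero, it is totally positive, and it is a square at all primes of $F(t)$ over $S$. By Lemma \ref{lem:squares}(i), we have in every case
\[
4\alpha=t^2+\theta y^2\quad\text{for some }y\in\co_K.
\]
The number $z=(t+y\sqrt{-\theta})/2$ is a root of $X^2-tX+\alpha$, and $\omega=(1+\sqrt{-\theta})/2$ is also an algebraic integer. So $x=z-y\omega=(t-y)/2$ lies in $\co_K$, and $H(x,y)=(t^2+\theta y^2)/4=\alpha$.
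\end{proof}

A binary lattice of this kind cannot be avoided.

\begin{prp}\label{prp:necessary}
Let $K$ be $S$-closed, and suppose that some totally positive $a\in K$ is not a unit times a square. Then every universal lattice $L$ over $K$ contains a binary sublattice of discriminant $\co_K$.
\end{prp}

\begin{proof}
By Lemma \ref{lem:squares}(ii) and K\H onig's lemma, there is a place $v$ of $K$, over some $p\in S$, at which $a$ has odd valuation in every number field $F$ with $a\in F\subset K$. All ramification indices at $v$ between such fields are then odd.

Let $\fp$ be the prime of such an $F$ below $v$, and let $\alpha\succ0$ generate $\fp\co_K$, as in Lemma \ref{lem:principal}. Then $\alpha$ has odd valuation at $v$ in every number field between $F(\alpha)$ and $K$, so it is not a unit times a square. Also $\cN(\alpha)\le p^{n_\fp}$. By \eqref{eq:weight}, we obtain $\alpha_1,\alpha_2,\ldots\in\co_K^+$ with $\cN(\alpha_j)\to1$, none of which is a unit times a square. Choose $x_j\in L$ with $Q(x_j)=\alpha_j$.

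Suppose that infinitely many $x_j$ lie on one line $Ky$, with $y\in L$. We can write $L\cap Ky=\fa\co_Ky$ for a fractional ideal $\fa$ of a number field $F\subset K$ containing $Q(y)$. The integral ideal $\fa^2Q(y)\co_K$ contains infinitely many $\alpha_j$, so it equals $\co_K$ by \eqref{eq:ideal}. Thus $Q(y)$ has even valuation at all primes of $F$. By Lemma \ref{lem:squares}(ii), it is a unit times a square, and so are these $\alpha_j$, a contradiction.

Hence a subsequence of $(x_j)$ is pairwise non-proportional, and Corollary \ref{cor:plane} applies.
\end{proof}

\begin{thm}\label{thm:main}
Let $K$ be $S$-closed and $u=u(K)$.
\begin{enumerate}
\item[(i)] If $u=\infty$, there is no universal lattice over $K$.
\item[(ii)] If $u<\infty$ and every totally positive element is a unit times a square, then $m(K)=u$, and this rank is attained by a diagonal form.
\item[(iii)] In the remaining case, there is a universal form of rank $u+1$ and $m(K)\ge u$, but there is no classical universal lattice.
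\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prp:units} gives (i) and the lower bounds. For finite $u$, let $1=\varepsilon_1,\dots,\varepsilon_u$ represent $\co_K^{\times,+}/\co_K^{\times2}$. In case (ii), each $\alpha\in\co_K^+$ equals some $\varepsilon_ix^2$, where $x$ is necessarily integral. So $\sum\varepsilon_iZ_i^2$ is universal. In case (iii), the form
\[
H(X,Y)+\varepsilon_2Z_2^2+\dots+\varepsilon_uZ_u^2
\]
represents all totally positive units, since $H(X,0)=X^2$. It represents the other elements of $\co_K^+$ by Proposition \ref{prp:binary}. The last claim follows from Proposition \ref{prp:necessary}.
\end{proof}

\begin{cor}\label{cor:galois}
Let $K$ be $S$-closed and Galois over $\Q$. If all units of $K_v$ are squares for every place $v$ over $S$, then $H$ is universal over $K$. Otherwise $K$ has no universal lattice.
\end{cor}

\begin{proof}
The places over a given $p\in S$ are conjugate, and there are infinitely many of them by \eqref{eq:weight}. So Lemma \ref{lem:exceptional} gives $u(K)=1$ in the first case and $u(K)=\infty$ in the second. Now use Propositions \ref{prp:binary} and \ref{prp:units}.
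\end{proof}

\section{Some examples}\label{sec:examples}

Both possible values of $m(K)$ occur in Theorem \ref{thm:main}(iii).

\begin{eg}\label{eg:unramified}
Let $S\ne\emptyset$, and let $K$ be the maximal totally real field unramified at $S$. If $2\in S$, then $-1$ is not a square at the dyadic places, and $m(K)=\infty$. If $2\notin S$, then $u(K)=1$, while a prime $p\in S$ is not a unit times a square. Hence $m(K)=2=u(K)+1$, and there is no classical universal lattice. The parities of the valuations at the infinitely many places over $S$ distinguish infinitely many square classes of totally positive elements.
\end{eg}

\begin{eg}
Let $p\equiv3\pmod4$, fix an embedding $\overline\Q\to\overline\Q_p$, and let $K=\Qtr\cap\Q_p$. A totally positive element of $K$ is a square exactly when it is one in $\Q_p$. So there are four square classes of such elements, and $u(K)=2$, the unit classes being those of $1$ and $\theta$. As $H(-1,2)=\theta$, the form $H$ is universal and $m(K)=2=u(K)$. There is again no classical universal lattice, although there are only finitely many square classes of totally positive elements.
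\end{eg}

Fields of the second type show that the meager set studied in \cite{DKMWY} is dense.

\begin{prp}
The fields that have a universal form but no classical universal lattice are dense in the space of subfields of $\Qtr$ with the constructible topology.
\end{prp}

\begin{proof}
By \cite[Lemma 5.1]{DKMWY}, it suffices to find such a field $K$ with $K\cap L_0=K_0$, for any Galois extension $L_0/K_0$ of totally real number fields. By Chebotarev's theorem, there are embeddings $\iota_i\colon\overline\Q\to\overline\Q_{p_i}$, for $1\le i\le r$ with $r\ge1$, whose decomposition groups generate $\operatorname{Gal}(L_0/K_0)$. Let $F_i$ be the closure of $\iota_i(K_0)$, and put
\[
K=\{x\in\Qtr\mid\iota_i(x)\in F_i\text{ for all }i\}.
\]
Then $K\cap L_0=K_0$, and $K$ is $\{p_1,\dots,p_r\}$-closed. Its totally positive square classes embed into the finite group $\prod F_i^\times/F_i^{\times2}$. A totally positive element of $K_0$ that is a uniformizer in $F_1$ is not a unit times a square in $K$. So Theorem \ref{thm:main}(iii) applies.
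\end{proof}

For the form in the Introduction, repeated halving of an angle can replace capacity theory. The next result applies to Example \ref{eg:unramified} when $2,3\notin S$. It also covers smaller fields, obtained from $\Q$ by square roots alone.

\begin{prp}
Let $P$ be a positive integer prime to $6$, and let $K$ be a totally real field in which every element of $\co_K^+$ prime to $P$ is a square. Then $X^2+\sqrt3\,XY+Y^2$ is universal over $K$.
\end{prp}

\begin{proof}
Both $3$ and all totally positive units are squares in $K$. So consider a non-unit $\alpha\in\co_K^+$, and let $F=\Q(\alpha)$. Call $n\ge1$ \emph{good} if there is $t\in\co_K$ for which $4\alpha^n-t^2$ is totally positive and prime to $P$.

Choose $c\in\co_F$ such that each prime of $F$ dividing $P$ contains exactly one of $c$ and $\alpha$. Since $\cN(\alpha)>1$, Dirichlet's unit theorem provides, for all large $n$, a unit $\eta\in\co_F$ with $(\eta c)^2\prec4\alpha^n$. Thus all large $n$ are good.

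If $2n$ is good, with witness $t$, then both $2\alpha^n+t$ and $2\alpha^n-t$ are totally positive and prime to $P$. Hence $t'=\sqrt{2\alpha^n+t}\in\co_K$, and $4\alpha^n-t'^2=2\alpha^n-t$ shows that $n$ is good.

Descending from a large power of $2$, we find that $1$ is good. So $4\alpha=t^2+y^2$ with $t,y\in\co_K$. The element
\[
x=\frac{t-\sqrt3\,y}2=\frac{t+iy}2-y\,\frac{\sqrt3+i}2
\]
is an algebraic integer, and $x^2+\sqrt3\,xy+y^2=\alpha$.
\end{proof}

\section{Class field towers}\label{sec:tower}

We end with number fields, where we construct many pairwise orthogonal vectors in the manner of \cite{BK}. Let $h$ denote the absolute logarithmic Weil height.

\begin{lem}\label{lem:angle}
Let $x,y$ be non-zero vectors of a lattice over $K$, let $\gamma=Q(x)Q(y)$, and let $\xi$ satisfy $\xi+\xi^{-1}+2=b(x,y)^2/\gamma$. Then $[K(\xi):K]\le2$ and $2h(\xi)\le\log\cN(\gamma)$.
\end{lem}

\begin{proof}
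By the Cauchy--Schwarz inequality, all conjugates of $\xi+\xi^{-1}$ lie in $[-2,2]$, so those of $\xi$ lie on the unit circle. At each finite place,
\[
\max(1,|\xi|)\max(1,|\xi|^{-1})=\max(1,|\xi+\xi^{-1}|)\le|\gamma|^{-1}.
\]
Sum the logarithms, and use $h(\xi)=h(\xi^{-1})$ and the product formula.
\end{proof}

\begin{thm}\label{thm:tower}
Let $K_0$ be a totally real number field, let $K_{j+1}$ be the Hilbert class field of $K_j$, and suppose that $K_\infty=\bigcup K_j$ has infinite degree. Assume that there is $c>0$ such that every $\xi\ne0$ with $[K_\infty(\xi):K_\infty]\le2$ and $h(\xi)<c$ is a root of unity. Then $m(K_j)\to\infty$.
\end{thm}

\begin{proof}
Fix a prime $\fp$ of $K_0$ over some $p\ge5$ that is unramified in $K_0$. Let $\fp_1,\dots,\fp_g$ be the primes of $K_j$ above $\fp$. If $g$ were bounded as $j\to\infty$, the procyclic decomposition group would be open in $\operatorname{Gal}(K_\infty/K_0)$. Some number field would then have an infinite unramified abelian extension. So $g\to\infty$.

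By the principal ideal theorem, $\fp_i$ has a generator $\pi_i$ in $K_{j+1}$, and $\cN(\pi_i)\le p^{1/g}$. Let $n=m(K_{j+1})$. Among all signatures of $K_{j+1}$, those of units form a subgroup of index $u(K_{j+1})$, which is at most $n$ by Proposition \ref{prp:units}. After reordering and multiplying by units, we may therefore assume that $\pi_1,\dots,\pi_r$ have the same signature, where $r\ge g/n$. In a universal lattice of rank $n$, choose $x_i$ with $Q(x_i)=\pi_1\pi_i$ for $2\le i\le r$.

Suppose that $g$ is large and $b(x_i,x_l)\ne0$ for some $i\ne l$. Lemma \ref{lem:angle} gives
\[
b(x_i,x_l)^2=(2+\zeta+\zeta^{-1})\,\pi_1^2\pi_i\pi_l
\]
for a root of unity $\zeta\ne-1$. The order of $-\zeta$ is not a power of $p$, since $p\ge5$ is unramified in $\Q(\zeta+\zeta^{-1})\subset K_{j+1}$. So $2+\zeta+\zeta^{-1}=(1+\zeta)(1+\zeta^{-1})$ is a unit at the primes over $p$. The right-hand side then has valuation $1$ at the primes above $\fp_i$, which is impossible for a square.

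Hence $x_2,\dots,x_r$ are pairwise orthogonal, and $n\ge g/n-1$. As $g\to\infty$, also $n\to\infty$.
\end{proof}

\end{document}
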